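\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dev}[1]{\left[1+\sum_{k=1}^{p}\frac{#1}{T^k}
  +\cO\Bigl(\frac{1}{T^{p+1}}\Bigr)\right]}
\newcommand{\devhalf}[1]{\left[1+\sum_{k=1}^{2p}\frac{#1}{T^{k/2}}
  +\cO\Bigl(\frac{1}{T^{p+1/2}}\Bigr)\right]}
\newcommand{\demend}{\hfill$\square$\par\medskip}

\begin{document}
\title{Sharp large deviations for the fractional Ornstein-Uhlenbeck process
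from a single contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\[\hbox{{\bf Abstract}}\]
We give a short proof of the sharp large deviation expansions of Bercu, Coutin
and Savy for the energy and the maximum likelihood estimator of the fractional
Ornstein-Uhlenbeck process. Both statistics, in every regime and to every
order, are handled by Taylor's formula inside one integral over two half-lines.
\vspace{2ex}\newline
{\bf A.M.S. Classification:} 60F10, 60G15, 60G22, 41A60
\newline
{\bf Key words:} Sharp large deviations, Fractional Ornstein-Uhlenbeck process,
Laplace inversion

\section{Introduction.}

The study of large deviation probabilities by means of complete asymptotic
expansions goes back to Bahadur and Rao \cite{BaR}. Bercu and Rouault \cite{BR}
carried it out for the Ornstein-Uhlenbeck process, and Bercu, Coutin and Savy
\cite{BCS} for its fractional version
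\[
dX_t=\theta X_t\,dt+dW_t^H,\qquad X_0=0.
\]
Here $\theta<0$ and $(W_t^H)$ is a fractional Brownian motion of Hurst index
$1/2<H<1$. The aim of this paper is to prove the expansions of \cite{BCS} in a
simpler way.

We work with the semimartingale form of the model, due to Norros, Valkeila and
Virtamo \cite{NVV} and to Kleptsyna and Le Breton \cite{KLB}. Let $Y_t$ and
$M_t$ be the integrals over $[0,t]$ of the suitably normalized kernel
$u^{1/2-H}(t-u)^{1/2-H}$ against $dX_u$ and $dW_u^H$. Then $(M_t)$ is a
continuous Gaussian martingale with $d\langle M\rangle_t=dt/g(t)$, where
$g(t)=l_Ht^{2H-1}$ for a constant $l_H>0$, and
\begin{equation}\label{model}
dY_t=\theta Q_t\,d\langle M\rangle_t+dM_t,\qquad
Q_t=\frac{g(t)Y_t+V_t}{2},\qquad V_t=\int_0^tg(u)\,dY_u.
\end{equation}
The energy and the maximum likelihood estimator of $\theta$ are
\[
S_T=\int_0^TQ_t^2\,d\langle M\rangle_t
\qquad\text{and}\qquad
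\wh\theta_T=\frac{1}{S_T}\int_0^TQ_t\,dY_t.
\]

The limiting cumulant generating functions attached to these statistics are not
steep, and each statistic has three regimes. In \cite{BCS} the regimes are
treated one at a time. Two of them call for a time varying change of probability
in the manner of Bryc and Dembo \cite{BD}. This involves expanding an implicitly
defined tilting parameter, then a normalizing factor, then a characteristic
function under the tilted law. The work is done for the energy and left to the
reader for the estimator. The same scheme is followed in \cite{BCS2} for $H=1/2$
and $\theta\geq0$. For $H=1/2$, Bercu and Richou \cite{BRi} avoid the time
varying change of probability, but only on the logarithmic scale.

We shall instead invert the Laplace transform along two half-lines making the
angles $\pm\pi/3$ with the real axis. On this contour the integrand decays
exponentially whatever the regime. After rescaling, it is a holomorphic function
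of one small parameter up to a negligible error, and its Taylor series gives the
whole expansion. There is no implicit equation to solve, and the singularities
of the Laplace transform at finite $T$ do not have to be expanded.

The ideas behind this argument are classical. They come from the saddle point
method of Daniels \cite{Dan} and from the Hankel contours of Flajolet and
Odlyzko \cite{FO}. For Langevin equations, the competition between a saddle
point and a branch point is discussed in the physics literature by Farago
\cite{Far} and by Lee, Kwon and Park \cite{LKP}, who obtain the leading finite
time corrections. Tanaka \cite{Tan} computed the law of $\wh\theta_T$
numerically. What we add is a contour and two estimates, Lemmas \ref{lemzero}
and \ref{lemdecay}, that cover all the cases of \cite{BCS} at once.

Given a threshold $c$, the events of interest are $\{Z_T\geq0\}$ and
$\{Z_T\leq0\}$ for
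\[
Z_T=\alpha\int_0^TQ_t\,dY_t-\beta S_T-\gamma T,
\]
where $(\alpha,\beta,\gamma)=(0,-1,c)$ with $c>0$ for the energy, and
$(\alpha,\beta,\gamma)=(1,c,0)$ for the estimator. Put $s=\sin(\pi H)$ and
$\delta=(1-s)/(1+s)$, so that $0<\delta<1$, and let
\[
\vp(a)=\sqrt{\theta^2+2\beta a},\qquad
w(a)=\frac{\theta+\alpha a}{\vp(a)},\qquad
L(a)=-\frac{\theta+\alpha a+\vp(a)}{2}-\gamma a,
\]
with the principal square root. We often omit the argument $a$. With $I_\nu$ the
modified Bessel function of the first kind, define
\begin{align*}
\rho(z)&=\frac{\pi ze^{-z}}{2s}\bigl(I_HI_{1-H}+I_{-H}I_{H-1}\bigr)(z/2),\\
D_T(a)&=\frac14\Bigl((1-w)^2+(1-w^2)\rho(T\vp)+(1+w)^2e^{-2T\vp}\Bigr).
\end{align*}

\begin{lem}\label{lemlaplace}
Let $T>0$. On any real interval containing $0$ on which $\theta^2+2\beta a>0$
and $D_T(a)\neq0$, we have $D_T(a)>0$ and
\begin{equation}\label{laplace}
\E[\exp(aZ_T)]=\frac{\exp(TL(a))}{\sqrt{D_T(a)}}.
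\end{equation}
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

\begin{rem}
Formula \eqref{laplace} is Lemma 1 of \cite{BCS} with its three logarithms merged
into one. It is deduced there from a determinant computed in \cite{KLB}. We
derive it directly from \eqref{model}.
\end{rem}

For $|\arg z|\leq\pi/3$ and $z\to\infty$, the function
$\sqrt{2\pi z}\,e^{-z}I_\nu(z)$ has a uniform expansion to every order in powers
of $1/z$, which starts with $1-(4\nu^2-1)/(8z)$, see \cite[Section 5.11]{Leb}.
Hence, in this sector and for every $n$,
\begin{equation}\label{devrho}
\rho(z)=\frac1s+\sum_{k=1}^n\frac{\rho_k}{z^k}+\cO(|z|^{-n-1}),
\qquad\rho_1=-\frac{(2H-1)^2}{2s}.
\end{equation}
In particular, the limit of $D_T$ is
\begin{equation}\label{defD}
D(a)=\frac{1+s}{4s}(1-w)(1+\delta w).
\end{equation}

\section{The energy.}

In all the theorems, $p$ is an arbitrary positive integer, $T$ tends to
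infinity, and the coefficients depend neither on $p$ nor on $T$. An explicit
rule for computing them is given in Proposition \ref{propmain}. For the energy,
the change of regime takes place at $c_H=-1/(2\theta\delta)$. Set
\[
a_H=\frac{\theta^2(1-\delta^2)}{2},\qquad
\sigma_H^2=-\frac{1}{2\theta^3\delta^3},
\]
\[
I(c)=\begin{cases}
\dfrac{(2\theta c+1)^2}{8c}&\text{if }0<c\leq c_H,\\[2ex]
ca_H+\dfrac{\theta(1-\delta)}{2}&\text{if }c\geq c_H.
\end{cases}
\]
The next two statements are Theorems 4 and 5 of \cite{BCS}.

\begin{theo}\label{thenergy}
a) The probability $\p(S_T\leq cT)$ when $0<c<-1/(2\theta)$, and the probability
$\p(S_T\geq cT)$ when $-1/(2\theta)<c<c_H$, are of the form
\[
\frac{\exp(-TI(c)+J(c)+K_H(c))}{|a_c|\sigma_c\sqrt{2\pi T}}\dev{b_{c,k}}
\]
with $a_c=(4\theta^2c^2-1)/(8c^2)$, $\sigma_c^2=4c^3$ and
\[
J(c)=-\frac12\log\frac{1-2\theta c}{2},\qquad
K_H(c)=-\frac12\log\frac{(1+s)(1+2\theta c\delta)}{2s}.
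\]
b) When $c>c_H$,
\[
\p(S_T\geq cT)=\frac{\exp(-TI(c)+P_H(c)+Q_H(c))}{a_H\sigma_H\sqrt{2\pi T}}
\dev{d_{c,k}}
\]
with
\[
P_H(c)=-\frac12\log\frac{-(1+2\theta c\delta)}{4\delta s},\qquad
Q_H(c)=\frac{(2H-1)^2s(1+2\theta c\delta)}{2(1-s^2)}.
\]
\end{theo}

\begin{theo}\label{thenergycrit}
Let $K_H=\frac12\log(\delta s)+\frac14\log(-\theta\delta)$. At the critical
threshold,
\[
\p(S_T\geq c_HT)=\frac{\exp(-TI(c_H)+K_H)\Gamma(1/4)}{2\pi a_H\sigma_HT^{1/4}}
\devhalf{d_k}.
\]
\end{theo}

\noindent{\bf Proof.} See Section \ref{secenergy}.\demend

\section{The maximum likelihood estimator.}

For the estimator, the critical threshold is $\theta/3$ and the rate function is
\[
I(c)=\begin{cases}
-\dfrac{(c-\theta)^2}{4c}&\text{if }c\leq\theta/3,\\[2ex]
2c-\theta&\text{if }c\geq\theta/3.
\end{cases}
\]
The following statements correspond to Theorems 8 and 9 of \cite{BCS}.

\begin{theo}\label{thmle}
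a) The probability $\p(\wh\theta_T\leq c)$ when $c<\theta$, and the probability
$\p(\wh\theta_T\geq c)$ when $\theta<c<\theta/3$, are of the form
\[
\frac{\exp(-TI(c)+J(c)+K_H(c))}{|a_c|\sigma_c\sqrt{2\pi T}}\dev{b_{c,k}}
\]
with $a_c=(c^2-\theta^2)/(2c)$, $\sigma_c^2=-1/(2c)$ and
\begin{align*}
J(c)&=-\frac12\log\frac{(c+\theta)(3c-\theta)}{4c^2},\\
K_H(c)&=-\frac12\log\Bigl(1+\frac{(1-s)(c-\theta)^2}{4sc^2}\Bigr).
\end{align*}
b) When $c>\theta/3$, the value $c=0$ included,
\[
\p(\wh\theta_T\geq c)=e^{-TI(c)}
\sqrt{\frac{s(2c-\theta)^3}{\pi T(c-\theta)^3(3c-\theta)}}\dev{d_{c,k}}.
\]
\end{theo}

\begin{theo}\label{thmlecrit}
Let $a_\theta=-4\theta/3$ and $\sigma_\theta^2=-3/(2\theta)$. At the critical
threshold,
\[
\p(\wh\theta_T\geq\theta/3)=
\frac{e^{-TI(\theta/3)}\Gamma(1/4)\sqrt s}{4\pi a_\theta^{3/4}\sigma_\theta T^{1/4}}
\devhalf{e_k},
\]
and the first coefficient is
\begin{equation}\label{eone}
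e_1=\Bigl(\frac{17}{4}-s\Bigr)\frac{\Gamma(3/4)}{\Gamma(1/4)}
\sqrt{-\frac3\theta}.
\end{equation}
\end{theo}

\noindent{\bf Proof.} See Section \ref{secmle}.\demend

\begin{rem}
Theorem \ref{thmle} b) gathers parts b) and c) of Theorem 8 of \cite{BCS}, once
a factor $|c|$ has been cancelled in the former. In the arXiv version of
\cite{BCS}, Theorem 9 has the same leading term as Theorem \ref{thmlecrit}, but
its series is printed in powers of $1/T$. Since $e_1>0$, this has to be
corrected to powers of $1/\sqrt T$, as for the energy.
\end{rem}

\section{Proofs of the main results.}

\subsection{One expansion for all the regimes.}

Let $a_*\neq0$ be a real number with the following two properties.
\begin{enumerate}
\item[(i)] On the closed segment between $0$ and $a_*$, we have
$\theta^2+2\beta a>0$, and $D(a)>0$ except possibly at $a_*$.
\item[(ii)] There are $\lambda,\mu>0$ and $(q,m)\in\{(2,0),(1,1),(2,1)\}$ such
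that, as $z\to0$,
\[
L(a_*+z)-L(a_*)\sim\lambda(-z)^q,\qquad D(a_*+z)\sim\mu(-z)^m.
\]
\end{enumerate}
Thus $a_*$ is a saddle point of $L$, a simple zero of $D$, or both. Note that
$m=1$ forces $a_*>0$. Let $\Pi_T$ stand for $\p(Z_T\geq0)$ if $a_*>0$ and for
$\p(Z_T\leq0)$ if $a_*<0$. Put
\[
\kappa=\frac{2-m}{2q},\qquad
u_0=\begin{cases}
\dfrac{\rho_1(1-w(a_*)^2)}{4\mu\vp(a_*)}&\text{if }q=1,\\[2ex]
0&\text{if }q=2.
\end{cases}
\]
Fix $n\geq1$. The function
\[
F(z,h)=D(a)+\frac{1-w(a)^2}{4}\sum_{k=1}^n\frac{\rho_kh^k}{\vp(a)^k},
\qquad a=a_*+z,
\]
is holomorphic near $(0,0)$. By \eqref{devrho}, uniformly for small complex $z$,
\begin{equation}\label{DTF}
D_T(a_*+z)=F(z,1/T)+\cO(T^{-n-1}).
\end{equation}
Finally, consider the power series in $t$
\begin{equation}\label{defG}
G(u,t)=\frac{\exp\bigl(t^{-q}(L(a_*+tu)-L(a_*))\bigr)}
{(1+tu/a_*)\sqrt{t^{-m}F(tu,t^q)}}=\sum_{k\geq0}G_k(u)t^k,
\end{equation}
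where the square root is the principal one and $v=u_0-u$ lies outside
$]-\infty,0]$. The singularities at $t=0$ are removable by (ii), and
\[
G_0(u)=\mu^{-1/2}e^{-\lambda u_0}\,e^{\lambda v^q}v^{-m/2}.
\]
Each ratio $G_k/G_0$ is a polynomial in $v$ and $v^{-m}$, formed from the Taylor
coefficients of $L$ and $F$. It does not depend on $n$ as long as $n>k$.

\begin{prop}\label{propmain}
Under (i) and (ii),
\begin{equation}\label{main}
\Pi_T=\frac{\exp(TL(a_*)-\lambda u_0)}
{q\,\Gamma(1-\kappa)\,|a_*|\sqrt\mu\,(\lambda T)^\kappa}
\left[1+\sum_{k=1}^{n-1}\frac{\xi_k}{T^{k/q}}
+\cO\Bigl(\frac1{T^{n/q}}\Bigr)\right].
\end{equation}
The number $\xi_k$ is obtained from $G_k/G_0$ by the substitution
\begin{equation}\label{rule}
v^j\longmapsto\lambda^{-j/q}\,\frac{\Gamma(1-\kappa)}{\Gamma(1-\kappa-j/q)}.
\end{equation}
If $m=0$, then $\xi_k=0$ for every odd $k$.
\end{prop}

The proof uses two estimates. From now on $T$ is large, and $C$ denotes positive
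constants, independent of $T$ and of the complex variables, which may change
from line to line. Let
\[
\ve=T^{-1/q},\qquad x=a_*-R\ve,\qquad
\cC=\{re^{i\omega}:r\geq0,\ \pi/3\leq|\omega|\leq\pi/2\},
\]
where $R$ is the constant provided by the first lemma.

\begin{lem}\label{lemzero}
One can fix $R\geq2+|u_0|$ so that, for large $T$, the hypotheses of Lemma
\ref{lemlaplace} hold on the closed segment between $0$ and $x$ and, on $x+\cC$,
\[
\vp\neq0,\qquad|\arg\vp|\leq\frac\pi3,\qquad|D_T|\geq\frac{1+|w|^2}{T}.
\]
\end{lem}

\begin{lem}\label{lemdecay}
On the contour $\cW=\{-R+re^{\pm i\pi/3}:r\geq0\}$, we have
\[
T\re\bigl(L(a_*+\ve u)-L(a_*)\bigr)\leq C-|u|/C.
\]
\end{lem}

\noindent{\bf Proof.} Both lemmas are proved in Appendix B.\demend

\noindent{\bf Proof of Proposition \ref{propmain}.}
{\it Step 1: inversion.} By Lemma \ref{lemzero} and continuity, \eqref{laplace}
holds near $x$. Hence $\Phi(a)=\E[\exp(aZ_T)]$ is holomorphic in a vertical
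strip around $x$, where it satisfies $\Phi^2D_T=e^{2TL}$. On the star-shaped set
$x+\cC$, the function $D_T$ has no zero, so it has a continuous square root
which is positive at $x$. Thus $e^{TL}/\sqrt{D_T}$ continues $\Phi$ analytically
from $x+i\R$ to $x+\cC$.

For fixed $T$, this continuation tends to zero at infinity. Indeed,
$\re L\leq C-|\vp|/4$ and $|D_T|\geq(1+|w|^2)/T$ on $x+\cC$, while
$|\vp|\to\infty$ if $\beta\neq0$ and $|w|\to\infty$ if $\beta=0$. In particular,
the Fourier transform of the finite measure $e^{xy}\p(Z_T\in dy)$ vanishes at
infinity, so $Z_T$ has no atom. As $x$ has the sign of $a_*$, the Laplace
inversion formula reads
\[
\Pi_T=\lim_{A\to\infty}\frac{\sgn(a_*)}{2\pi i}
\int_{x-iA}^{x+iA}\Phi(a)\,\frac{da}{a}.
\]
Turn the two halves of the line through $x+\cC$, which does not contain $0$,
until they make the angles $\pm\pi/3$ with the real axis. The arcs at infinity
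contribute nothing since $\Phi$ tends to zero. Setting $a=a_*+\ve u$ and
orienting $\cW$ upwards, we get
\begin{equation}\label{contour}
\Pi_T=\frac{e^{TL(a_*)}}{|a_*|T^\kappa}\,\frac1{2\pi i}\int_\cW f_T(u)\,du,
\qquad
f_T(u)=\frac{e^{T(L(a)-L(a_*))}}{(a/a_*)\sqrt{\ve^{-m}D_T(a)}}.
\end{equation}
Since $|a|\geq|x|/2$ on this path, the two lemmas give
\begin{equation}\label{tail}
|f_T(u)|\leq C\sqrt T\,e^{-|u|/C},\qquad u\in\cW.
\end{equation}

{\it Step 2: Taylor's formula.} On $\cW$ we have $|u|\geq1$, $|v|\geq1$ and
$|\arg v|\leq2\pi/3$, because $R\geq2+|u_0|$. Let $\eta>0$ be small. For
$u\in\cW$ and complex $t$ in the disc $|t|\leq2\eta|u|^{-3}$, property (ii) and
the definition of $u_0$ yield
\begin{align*}
t^{-q}\bigl(L(a_*+tu)-L(a_*)\bigr)&=\lambda(-u)^q+\cO(|t||u|^{q+1}),\\
t^{-m}F(tu,t^q)&=\mu v^m+\cO(|t||u|^2).
\end{align*}
Both errors are uniformly $\cO(\eta)$. Fix $\eta$ so small that
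$|tu|\leq|a_*|/2$ and that the second expression stays at distance at least
$\mu/2$ from $]-\infty,0]$. Then $G(u,\cdot)$ is holomorphic on the disc, where
it is bounded by $C|e^{\lambda(-u)^q}|\leq Ce^{-|u|/C}$.

Let $\cW_T$ be the part of $\cW$ where $\ve|u|^3\leq\eta$. It is connected and
contains $-R$. On $\cW_T$, it follows from \eqref{DTF} that
$\ve^{-m}D_T(a)=\ve^{-m}F(\ve u,\ve^q)+\cO(\ve^n)$. So the square root in
\eqref{contour} is the principal one there, and
$f_T(u)=G(u,\ve)(1+\cO(\ve^n))$. As $\ve$ is at most half the radius of the
disc, Cauchy's inequalities give, for $k<n$,
\begin{align*}
|G_k(u)|&\leq C|u|^{3k}e^{-|u|/C}&&\text{on }\cW,\\
\Bigl|f_T(u)-\sum_{k<n}G_k(u)\ve^k\Bigr|&\leq C\ve^n|u|^{3n}e^{-|u|/C}
&&\text{on }\cW_T.
\end{align*}
Outside $\cW_T$ we have $|u|>(\eta/\ve)^{1/3}$. By \eqref{tail} and the first
bound, the integrals of $f_T$ and $G_k$ over that part are smaller than any
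power of $\ve$. Therefore
\begin{equation}\label{termwise}
\int_\cW f_T(u)\,du=\sum_{k<n}\ve^k\int_\cW G_k(u)\,du+\cO(\ve^n).
\end{equation}

{\it Step 3: the coefficients.} Hankel's formula \cite[Chapter 1]{Leb} states
that $\int e^yy^{-b}dy=2\pi i/\Gamma(b)$ along a positively oriented loop around
the negative half-line. The two ends of the loop may be turned to the arguments
$\pm2\pi q/3$, since $e^y$ decays in the sectors swept out. The change of
variable $y=\lambda v^q$ then shows that, for every real $\nu$,
\[
\frac1{2\pi i}\int_\cW e^{\lambda v^q}v^{\nu-1}\,du
=\frac{\lambda^{-\nu/q}}{q\,\Gamma(1-\nu/q)}.
\]
Taking $\nu=q\kappa+j$, we obtain \eqref{main} and \eqref{rule} from
\eqref{contour} and \eqref{termwise}. If $m=0$, then $q=2$, $v=-u$ and
\eqref{defG} is invariant under $(u,t)\mapsto(-u,-t)$. For odd $k$, the
polynomial $G_k/G_0$ is thus odd, and \eqref{rule} sends $v,v^3,v^5,\ldots$ to
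zero.\demend

For $(q,m)=(2,0)$, $(1,1)$ and $(2,1)$, the factor in front of the bracket in
\eqref{main} equals, respectively,
\begin{equation}\label{three}
\frac{e^{TL(a_*)}}{|a_*|\sqrt{4\pi\lambda\mu T}},\qquad
\frac{e^{TL(a_*)-\lambda u_0}}{a_*\sqrt{\pi\lambda\mu T}},\qquad
\frac{e^{TL(a_*)}\,\Gamma(1/4)}{2\pi a_*(4\lambda\mu^2T)^{1/4}},
\end{equation}
where we used $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$. The choices $n=2p+2$, $n=p+1$
and $n=2p+1$ give the brackets that appear in the theorems. All that is left is
to identify $a_*$.

\subsection{Proof of Theorems \ref{thenergy} and \ref{thenergycrit}.}
\label{secenergy}

For the energy,
\[
\vp=\sqrt{\theta^2-2a},\qquad w=\frac\theta\vp<0,\qquad
L'=\frac1{2\vp}-c,\qquad L''=\frac1{2\vp^3}.
\]
Since $\vp(a_H)=-\theta\delta$, formula \eqref{defD} shows that $D>0$ on
$]-\infty,a_H[$ and $D(a_H)=0$. So (i) holds for every nonzero $a_*\leq a_H$.

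If $c<c_H$ and $c\neq-1/(2\theta)$, take $a_*=a_c$. This point is less than
$a_H$ and has the sign of $c+1/(2\theta)$. There, $\vp=1/(2c)$, $w=2\theta c$,
$L=-I(c)$ and $L'=0$. Hence $(q,m)=(2,0)$, $\lambda=\sigma_c^2/2$ and
$\mu=\exp(-2J(c)-2K_H(c))$, which proves Theorem \ref{thenergy} a).

If $c\geq c_H$, take $a_*=a_H$. There, $w=-1/\delta$ and $w'=\theta/\vp^3$, so
$m=1$ and
\[
L=-I(c),\qquad L'=c_H-c,\qquad L''=\sigma_H^2,\qquad
\mu=-D'=\frac1{2s\theta^2\delta^3}.
\]
For $c>c_H$, we have $q=1$,
\[
\lambda=\frac{1+2\theta c\delta}{2\theta\delta}
\qquad\text{and}\qquad
u_0=-\frac{\theta(2H-1)^2(1-\delta^2)}{4}.
\]
Thus $\lambda\mu=2\sigma_H^2\exp(-2P_H(c))$. Also $-\lambda u_0=Q_H(c)$, because
$(1-\delta^2)/\delta=4s/(1-s^2)$. This proves Theorem \ref{thenergy} b). For
$c=c_H$, we have $q=2$, $\lambda=\sigma_H^2/2$ and
$4\lambda\mu^2=\sigma_H^4\exp(-4K_H)$, which proves Theorem
\ref{thenergycrit}.\demend

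\subsection{Proof of Theorems \ref{thmle} and \ref{thmlecrit}.}\label{secmle}

For the estimator, let $a^c=2(c-\theta)$. We have
\[
\vp^2=(\theta+a)^2+a(a^c-a),\qquad
L'=-\frac12\Bigl(1+\frac c\vp\Bigr),\qquad L''=\frac{c^2}{2\vp^3}.
\]
Strictly between $0$ and $a^c$, the first identity gives $\vp^2>0$ and $|w|<1$,
hence $D>0$. Moreover $D(0)=1$. This yields (i) for both choices below.

If $c<\theta/3$ and $c\neq\theta$, take $a_*=a_c$. This point lies strictly
between $0$ and $a^c$, as $a_c/a^c=(c+\theta)/(4c)$. There, $\vp=-c$, $L=-I(c)$,
$L'=0$ and
\[
\frac{1-w}2=\frac{(c+\theta)(3c-\theta)}{4c^2},\qquad
\frac{1+w}2=\frac{(c-\theta)^2}{4c^2}.
\]
Hence $(q,m)=(2,0)$, $\lambda=\sigma_c^2/2$ and
\[
\mu=\frac{1-w}2\Bigl(1+\frac{1-s}s\,\frac{1+w}2\Bigr)=\exp(-2J(c)-2K_H(c)),
\]
which proves Theorem \ref{thmle} a).

If $c\geq\theta/3$, take $a_*=a^c$. There, $\vp=2c-\theta>0$, $w=1$ and
$w'=(c-\theta)/\vp^2$. So $m=1$, $u_0=0$ and
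\[
L=-I(c),\qquad L'=-\frac{3c-\theta}{2(2c-\theta)},\qquad
\mu=-D'=\frac{c-\theta}{2s(2c-\theta)^2}.
\]
For $c>\theta/3$, we have $q=1$ and $\lambda=-L'$, and \eqref{three} gives
Theorem \ref{thmle} b).

For $c=\theta/3$, write $b=-\theta/3$. Then $q=2$, $a_*=4b$, $\lambda=1/(4b)$
and $\mu=1/(sb)$. Thus
$a_*(4\lambda\mu^2)^{1/4}=4b^{1/4}/\sqrt s=2a_\theta^{3/4}\sigma_\theta/\sqrt s$,
which gives the expansion of Theorem \ref{thmlecrit}. To find $e_1$, set
$a=a_*-by$, so that $\vp=b\sqrt{1+2y}$, $a/a_*=1-y/4$ and
\[
L(a)-L(a_*)=\frac b4(y^2-y^3)+\cO(y^4),\qquad
sD(a)=y-\Bigl(\frac94-s\Bigr)y^2+\cO(y^3).
\]
As $w(a_*)=1$, the terms of $F$ containing $h$ do not contribute to $G_1$. With
$y=tv/b$, we find
\[
\frac{G_1}{G_0}=\Bigl(\frac{11}8-\frac s2\Bigr)\frac vb-\frac{v^3}{4b^2}.
\]
The rule \eqref{rule} replaces $v$ and $v^3$ by $2b^{1/2}$ and $-6b^{3/2}$, each
multiplied by $\Gamma(3/4)/\Gamma(1/4)$. This is \eqref{eone}.\demend

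\section*{Appendix A: On the Laplace transform.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{lemlaplace}. The first step, a change of drift that removes
$S_T$, is the classical one of \cite[Section 17.3]{LS} and is also used in
\cite{BCS}. Let $\p_\vp$ be the law of the solution of \eqref{model} on $[0,T]$
when $\theta$ is replaced by $\vp=\vp(a)$. By Girsanov's theorem, the likelihood
ratio of the model is \cite{KLB}
\[
\frac{d\p}{d\p_\vp}=\exp\Bigl((\theta-\vp)\int_0^TQ_t\,dY_t
-\frac{\theta^2-\vp^2}2S_T\Bigr).
\]
It\^o's formula gives $Y_TV_T=2\int_0^TQ_t\,dY_t+T$. Hence, with
$\tau=\vp(1-w)/2$,
\begin{equation}\label{girsanov}
\E[\exp(aZ_T)]=e^{(\tau-\gamma a)T}\,\E_\vp[\exp(-\tau Y_TV_T)].
\end{equation}
Introduce the column vector $\zeta_t=(Y_t,V_t)^\top$ and the matrices
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
N=\begin{pmatrix}1/g&1\\1&g\end{pmatrix}.
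\]
Note that $N$ is integrable on $[0,T]$. Under $\p_\vp$, equation \eqref{model}
becomes $d\zeta=\frac\vp2NJ\zeta\,dt+(1,g)^\top dM$. So $\zeta_t$ is a centered
Gaussian vector, and its covariance matrix solves
\[
\Sigma'=\frac\vp2(NJ\Sigma+\Sigma JN)+N,\qquad\Sigma_0=0.
\]
Since $J^2=\Id$, the matrix $\vp\Sigma+J$ solves the same equation without the
last term. Therefore
\[
\vp\Sigma+J=\Psi J\Psi^\top,\qquad\text{where}\qquad
\Psi'=\frac\vp2NJ\Psi,\quad\Psi_0=\Id.
\]
With $y=\vp t/2$, this fundamental matrix is
\[
\Psi_t=e^y\begin{pmatrix}
t^{1-H}I_{H-1}(y)/k_1&t^{1-H}I_{1-H}(y)/k_2\\
l_Ht^HI_H(y)/k_1&l_Ht^HI_{-H}(y)/k_2
\end{pmatrix},
\]
where $k_1=(\vp/4)^{H-1}/\Gamma(H)$ and $k_2=l_H(\vp/4)^{-H}/\Gamma(1-H)$.
Indeed, the differential equation follows from
$(y^\nu I_{\pm\nu})'=y^\nu I_{\pm(\nu-1)}$, and the initial value from
$I_\nu(y)\sim(y/2)^\nu/\Gamma(\nu+1)$ as $y\to0$.

Let $B=\Psi_TJ\Psi_T^\top J$. As $\tr(NJ)=2$, Liouville's formula gives
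$\det B=e^{2\vp T}$. As $k_1k_2=4l_Hs/(\pi\vp)$,
\[
\tr B=2(\Psi_{11}\Psi_{22}+\Psi_{12}\Psi_{21})(T)=e^{2\vp T}\rho(\vp T).
\]
Consequently,
\begin{equation}\label{det}
\det(\Id+\tau\Sigma_TJ)=\det\Bigl(\frac{1+w}2\Id+\frac{1-w}2B\Bigr)
=e^{2\vp T}D_T(a).
\end{equation}
The Gaussian expectation in \eqref{girsanov} is finite if and only if the
symmetric matrix $\Id+\tau\Sigma_T^{1/2}J\Sigma_T^{1/2}$ is positive definite,
and it is then the determinant \eqref{det} to the power $-1/2$. At $a=0$ the
expectation is finite, so the matrix is positive definite. It depends
continuously on $a$, and by \eqref{det} it is invertible on the whole interval.
It thus remains positive definite there. Since $\tau-\gamma a-\vp=L(a)$, this
proves \eqref{laplace}.\demend

\section*{Appendix B: On the two estimates.}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{B.1\quad Proof of Lemma \ref{lemzero}.}

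For $y\in\R$ and $z\in\cC$, we have $|y+z|^2\geq y^2-|y||z|+|z|^2$, hence
\begin{equation}\label{angle}
|y+z|\geq\tfrac12(|y|+|z|).
\end{equation}
The function $D$ is positive at the left end of the segment in (i), because
$D(0)=1$ and because $m=0$ when $a_*<0$. So we can extend this segment slightly
to the left, into a compact interval $U$ on which (i) still holds. Let
$\Omega=U+\cC$, a closed set which meets $\R$ only along $U$. From
$\vp(y+z)^2=\vp(y)^2+2\beta z$ and \eqref{angle}, we see that
$|\arg\vp|\leq\pi/3$ and $|\vp|\geq1/C$ on $\Omega$. Then \eqref{devrho} gives
\begin{equation}\label{approx}
|D_T-D|\leq\frac CT(1+|w|^2)\qquad\text{on }\Omega.
\end{equation}

By \eqref{defD}, a zero of $D$ is a root of
$k^2(\theta+\alpha a)^2-\theta^2-2\beta a$ with $k=1$ or $k=\delta$. For the
energy, this real polynomial has degree one. For the estimator, it has degree
two, a positive leading coefficient and a nonpositive constant term. Its roots
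are real in both cases, so $D$ has no zero on $\Omega\setminus\{a_*\}$. At $a_*$
it has at most a simple zero. At infinity, $w$ tends to $0$ for the energy and
to $\infty$ for the estimator, so $|D|/(1+|w|^2)$ has a positive limit. By
compactness, $|D|\geq(1+|w|^2)\min(1,|a-a_*|)/C$ on $\Omega$. Together with
\eqref{approx}, this gives a constant $C_0$ such that
\[
\frac{|D_T|}{1+|w|^2}\geq\frac{\min(1,|a-a_*|)}{C_0}-\frac{C_0}T
\qquad\text{on }\Omega.
\]

Choose $R\geq\max(2+|u_0|,2C_0(C_0+1))$. For large $T$, the point $x$ lies in
$U$, and the right-hand side is at least $1/T$ whenever $|a-a_*|\geq R/(2T)$. By
\eqref{angle} and $\ve\geq1/T$, this covers $x+\cC$. If $a_*>0$, it also covers
$[0,x]$. If $a_*<0$, then $D>0$ on the whole of $U$, and \eqref{approx} shows
that $D_T>0$ on $[x,0]$.\demend

\subsection*{B.2\quad Proof of Lemma \ref{lemdecay}.}

By conjugation, it suffices to take $u=-R+re^{i\pi/3}$. Then $a=a_*+\ve u$
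equals $x+z$ with $z=\ve re^{i\pi/3}$. We claim that
\begin{equation}\label{descent}
\re L(a)-L(x)\leq-\min(|z|,|z|^q)/C.
\end{equation}
If $\beta\geq0$, which happens only for the estimator, then
$\re\vp(a)\geq(\re(\vp(a)^2))^{1/2}\geq\vp(x)$, and the left-hand side is at
most $-|z|/4$. If $\beta<0$, we use the identity
\[
L(a)-L(x)=L'(x)z+\frac{\beta^2}{\vp(x)}
\Bigl(\frac z{\vp(a)+\vp(x)}\Bigr)^2,
\]
a consequence of $\vp(a)^2-\vp(x)^2=2\beta z$. Here $-\pi/3\leq\arg\vp(a)\leq0$,
so the fraction in parentheses has its argument in $[\pi/3,2\pi/3]$. The real
part of its square is therefore at most $-1/2$ times its squared modulus.
Moreover $|\vp(a)+\vp(x)|^2\leq C(1+|z|)$, and $L'(x)\leq L'(a_*)$ by convexity.
Hence
\[
\re L(a)-L(x)\leq\frac{L'(a_*)|z|}2-\frac{|z|^2}{C(1+|z|)}.
\]
Since $L'(a_*)$ is $-\lambda$ for $q=1$ and $0$ for $q=2$, \eqref{descent}
follows. To conclude, multiply it by $T$ and observe that
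$T\min(|z|,|z|^q)\geq\min(r,r^q)\geq|u|-R-1$, while $T(L(x)-L(a_*))$ converges
to $\lambda R^q$.\demend

\begin{thebibliography}{99}

\bibitem{BaR}
R.~R. Bahadur and R.~Ranga~Rao.
\newblock On deviations of the sample mean.
\newblock {\em Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem{BCS}
B.~Bercu, L.~Coutin, and N.~Savy.
\newblock Sharp large deviations for the fractional Ornstein-Uhlenbeck process.
\newblock {\em Theory Probab. Appl.}, 55(4):575--610, 2011.
\newblock Statements are quoted from arXiv:0810.4491.

\bibitem{BCS2}
B.~Bercu, L.~Coutin, and N.~Savy.
\newblock Sharp large deviations for the non-stationary Ornstein-Uhlenbeck
process.
\newblock {\em Stochastic Process. Appl.}, 122:3393--3424, 2012.

\bibitem{BRi}
B.~Bercu and A.~Richou.
\newblock Large deviations and concentration inequalities for the
Ornstein-Uhlenbeck process without tears.
\newblock arXiv:1602.02092, 2016.

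\bibitem{BR}
B.~Bercu and A.~Rouault.
\newblock Sharp large deviations for the Ornstein-Uhlenbeck process.
\newblock {\em Theory Probab. Appl.}, 46(1):1--19, 2002.

\bibitem{BD}
W.~Bryc and A.~Dembo.
\newblock Large deviations for quadratic functionals of Gaussian processes.
\newblock {\em J. Theoret. Probab.}, 10(2):307--332, 1997.

\bibitem{Dan}
H.~E. Daniels.
\newblock Saddlepoint approximations in statistics.
\newblock {\em Ann. Math. Statist.}, 25:631--650, 1954.

\bibitem{Far}
J.~Farago.
\newblock Injected power fluctuations in Langevin equation.
\newblock {\em J. Statist. Phys.}, 107:781--803, 2002.

\bibitem{FO}
P.~Flajolet and A.~Odlyzko.
\newblock Singularity analysis of generating functions.
\newblock {\em SIAM J. Discrete Math.}, 3(2):216--240, 1990.

\bibitem{KLB}
M.~L. Kleptsyna and A.~Le~Breton.
\newblock Statistical analysis of the fractional Ornstein-Uhlenbeck type
process.
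\newblock {\em Stat. Inference Stoch. Process.}, 5(3):229--248, 2002.

\bibitem{Leb}
N.~N. Lebedev.
\newblock {\em Special functions and their applications}.
\newblock Prentice-Hall, Englewood Cliffs, 1965.

\bibitem{LKP}
J.~S. Lee, C.~Kwon, and H.~Park.
\newblock Modified saddle-point integral near singularity for the large
deviation function.
\newblock arXiv:1307.1556, 2013.

\bibitem{LS}
R.~S. Liptser and A.~N. Shiryaev.
\newblock {\em Statistics of random processes II}.
\newblock Springer-Verlag, Berlin, second edition, 2001.

\bibitem{NVV}
I.~Norros, E.~Valkeila, and J.~Virtamo.
\newblock An elementary approach to a Girsanov formula and other analytical
results on fractional Brownian motions.
\newblock {\em Bernoulli}, 5(4):571--587, 1999.

\bibitem{Tan}
K.~Tanaka.
\newblock Distributions of the maximum likelihood and minimum contrast
estimators associated with the fractional Ornstein-Uhlenbeck process.
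\newblock {\em Stat. Inference Stoch. Process.}, 16:173--192, 2013.

\end{thebibliography}

\end{document}
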